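# Scarring and tunnelling statistics in weakly randomised quantum maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Gaussian hypothesis of Creagh, Lee and Whelan, and the scarred tunnelling-rate distribution that follows from it, for quantised Anosov maps subjected to a weak random kick. The result covers any number of degrees of freedom, with or without time-reversal symmetry, and holds for a single typical realisation of the kick. For maps with one degree of freedom the kick may be confined to an arbitrarily small region far from the scarring orbit. Its strength $\epsilon$ may vanish as the dimension $N$ grows, provided $\epsilon\ln N\to\infty$. This condition is sharp: when $\epsilon\ln N$ has a finite positive limit, we give maps for which the hypothesis fails and calculate the law that replaces it. Both results come from an eigenvector distribution that is exact at finite $N$.

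## I. Introduction

The rate at which a chaotic state tunnels through a barrier depends on its amplitudes near the dominant tunnelling route [1]. Random matrix theory (RMT) treats these amplitudes as independent Gaussians, and this accounts for the statistics of the rates unless the route continues into a short periodic orbit [2,3]. In that case the states are scarred, and their intensities are modulated by the spectral envelope of Heller and Kaplan [4].

Creagh, Lee and Whelan [5] conjectured that the scarred amplitudes are jointly Gaussian, with a covariance matrix $C(\theta)$ given by the linearised motion. They deduced a distribution of tunnelling rates and confirmed it numerically in two-dimensional wells. The covariance was obtained by averaging over $N$, and the Gaussian form was postulated. It remained a conjecture in the later work of Lee and Creagh [6]. Other schemes that combine RMT with short-time dynamics [7] also assume random-matrix behaviour at long times.

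The closest rigorous result known to us is that of Benigni [8], who proves that eigenvector projections of a fixed matrix plus weak Wigner noise are Gaussian. That noise acts on every state, including the one used as a probe. For chaotic systems with small random potentials there are theorems on propagated waves [9] and smoothed level counts [10], but these do not resolve eigenstates.

In this paper we prove the conjecture for Anosov maps followed by a random kick, which is drawn once and then held fixed. The kick may vanish near the periodic orbit, so that the randomness has to be carried there by the deterministic dynamics. We obtain four results.

1. The joint law of an eigenangle and its eigenvector is found exactly, for every $N$.
2. In the semiclassical limit the amplitudes near the orbit obey the conjectured law, with no average over $N$ or over the kick.
3. The required kick strength, $\epsilon\gg1/\ln N$, cannot be lowered for this class of maps.
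4. The tunnelling-rate distribution of [5] follows, together with its exact finite-$N$ form.

We do not prove the conjecture for a prescribed map without randomness. As in [5], we take the description of a potential well by a quantum map as our starting point.

Several of our tools are borrowed. The kick is drawn from the Poisson-kernel ensemble of scattering theory [11]. The exact law is derived by combining scattering quantisation [12] with spectral averaging [13]. The removal of the ensemble average uses an exchangeable pair in the manner of Stein [14], and the counterexample uses the short quantum periods studied in [15,16].

Section II sets out the model. Section III treats the wavefunction statistics, and Section IV applies them to tunnelling. The longer estimates are proved in three appendices.

## II. The model

### A. Wavepackets and the tunnelling operator

The Poincaré section is the torus $\mathbb T^{2d}$ and the Hilbert space $\mathcal H$ has dimension $N=(2\pi\hbar)^{-d}$. Let $F$ be a smooth Anosov map, composed of a linear symplectic map and a Hamiltonian flow, and let $U_0$ be its quantisation. The perturbed cat map tested in [5] is an example.

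Let $\zeta_0$ be a fixed point. In suitable canonical coordinates $(q,p)$ its monodromy matrix is $\mathrm{diag}(L,(L^T)^{-1})$, with $L$ expanding. We assume that $L$ is diagonalisable over $\mathbb C$, and write $e^\rho$ for its spectral radius.

For a Schwartz function $\phi$ on $\mathbb R^d$, let $\tilde\phi\in\mathcal H$ be the wavepacket $\hbar^{-d/4}\phi(q/\sqrt\hbar)$ centred at $\zeta_0$. Changes to $\tilde\phi$ of norm $o(1)$ will not matter. We absorb the action and Maslov phase into $U_0$, so that to leading order it acts on profiles as

$$U_{\rm lin}\phi(q)=|\det L|^{-1/2}\phi(L^{-1}q).$$

Fix normalised profiles $\phi_0,\dots,\phi_m$. A unit eigenvector $\psi_n$ with eigenvalue $e^{-i\theta_n}$ has amplitudes $x_k=\sqrt N\langle\tilde\phi_k,\psi_n\rangle$, which we collect in a vector $\mathbf x_n$. The conjectured law $P(d\mathbf x;\theta)$ is the Gaussian with covariance

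$$C_{kl}(\theta)=\sum_{t=-\infty}^{\infty}e^{i\theta t}\langle\phi_k,U_{\rm lin}^t\phi_l\rangle .\tag{1}$$

The series converges because, for $t\ge0$,

$$|\langle\phi',U_{\rm lin}^t\phi\rangle|\le|\det L|^{-t/2}\,\|\phi'\|_1\|\phi\|_\infty .\tag{2}$$

All Gaussians below are centred. They are real when there is time-reversal symmetry ($\beta=1$) and circular complex otherwise ($\beta=2$).

The scaled tunnelling rate is $y_n=N\langle\psi_n,T\psi_n\rangle$, where $T$ is the tunnelling operator of [1,5] divided by its trace. Semiclassically $T$ is diagonal in an oscillator basis $\phi_k$, with eigenvalues $T_k$ that decay geometrically in the oscillator quantum numbers. We take this to mean

$$\lim_{m\to\infty}\limsup_{N\to\infty}\Big\|T-\sum_{k\le m}T_k\,\tilde\phi_k\tilde\phi_k^\dagger\Big\|_{\rm tr}=0.\tag{3}$$

### B. A weak random kick

Choose a smooth function $0\le\gamma\le1/2$ on the torus, with mean $\bar\gamma>0$, and a strength $0<\epsilon\le1$ which may depend on $N$. Let $\hat\gamma$ be the Weyl quantisation $\mathrm{Op}(\gamma)$ with its eigenvalues below $\hbar^{1/5}$ replaced by zero, and put $\Gamma=\epsilon\hat\gamma$. The range $E$ of $\Gamma$ consists of states localised on the support of $\gamma$. Its dimension $r$ is of order $N$, since $\mathrm{Tr}\,\hat\gamma\sim\bar\gamma N$.

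Let $w=(1-iH_0)(1+iH_0)^{-1}$ be drawn from the circular ensemble on $E$ (COE or CUE). The map we study is

$$U=VU_0,\qquad V=\frac{1-iH}{1+iH},\qquad H=\Gamma^{1/2}H_0\Gamma^{1/2}.\tag{4}$$

For $\beta=1$ we assume that an antiunitary involution $\Theta$, quantising a classical time reversal, satisfies $\Theta U_0\Theta=U_0^{-1}$ and fixes the $\tilde\phi_k$. Then $\Theta_1=U_0\Theta$ is also a time reversal for $U_0$. We take $\gamma$ invariant under its classical counterpart, symmetrise $\mathrm{Op}(\gamma)$ under $\Theta_1$ before truncating, and take $w$ symmetric in a $\Theta_1$-real basis. This gives $\Theta U\Theta=U^{-1}$.

It is useful to view the kick as a junction. Put $D=(1-\Gamma)(1+\Gamma)^{-1}$ and $s=(1-D^2)^{1/2}$, and consider the unitary involution

$$\begin{pmatrix}u'\\ b\end{pmatrix}=\begin{pmatrix}D&s\\ s&-D\end{pmatrix}\begin{pmatrix}u\\ c\end{pmatrix}\tag{5}$$

on $\mathcal H\oplus E$. These equations are equivalent to $b+c=\Gamma^{1/2}(u+u')$ and $u-u'=\Gamma^{1/2}(b-c)$. Imposing $c=wb$, that is $b-c=iH_0(b+c)$, therefore gives $u'=Vu$. Hence

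$$V=D+s\,w(1+Dw)^{-1}s.\tag{6}$$

The law of $w$ is invariant under multiplication by a phase, so $\mathbb EV=D$. It follows that $\mathbb E\|(U-U_0)v\|^2\le4\|\Gamma\|=O(\epsilon)$ for every unit vector $v$. The kick is weak in this sense, although it is not small in operator norm.

## III. Wavefunction statistics and scarring

Let $\mathcal M$ be the strong unstable manifold of $\zeta_0$, tangent to the eigenspaces of $L$ with eigenvalues of modulus $e^\rho$. We require one of two conditions.

**(a)** $\gamma(\zeta_0)=0$, and $\liminf_{t\to\infty}t^{-1}\sum_{j=1}^t\gamma(F^j\zeta)>0$ for almost every $\zeta\in\mathcal M$.

**(b)** $\gamma(\zeta_0)>0$ and $\epsilon\to0$.

The second part of (a) is automatic when $\mathcal M$ is the whole unstable manifold. Indeed $F$ is ergodic and its stable foliation is absolutely continuous [17], so the time average equals $\bar\gamma$ almost everywhere on $\mathcal M$. This covers all fixed points when $d=1$, and loxodromic ones when $d=2$.

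Our main result is the following.

**Theorem.** *Suppose that $\epsilon\ln N\to\infty$ and that (a) or (b) holds. Let $g$ be a bounded Lipschitz function of $\theta$ and $\mathbf x\mathbf x^\dagger$. Then the eigenstates of $U$ satisfy*

$$\frac1N\sum_{n=1}^Ng(\theta_n,\mathbf x_n)\longrightarrow\int_0^{2\pi}\frac{d\theta}{2\pi}\int g(\theta,\mathbf x)\,P(d\mathbf x;\theta)\tag{7}$$

*in probability as $N\to\infty$.*

The proof occupies the next three subsections.

### A. An exact distribution

Any eigenvector of $U_0$ orthogonal to $E$ is unaffected by the kick. We call such states dark, and the eigenstates of $U$ orthogonal to them bright. The mean propagator

$$A=\mathbb EU=DU_0$$

is a contraction whose only unimodular eigenvalues belong to dark states. We write $z=e^{i\theta}$ and exclude the finitely many dark eigenangles. Define

$$R=(1-zA)^{-1},\qquad G=Rs|_E,\qquad S=-D|_E+z\,sU_0G.$$

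Since $s^2=1-AA^\dagger$, we have

$$\mathcal C(\theta):=GG^\dagger=R+R^\dagger-1.\tag{8}$$

Let $\xi$ be a Gaussian vector in $\mathcal H$ with covariance $\mathcal C(\theta)$. We claim that, for every $N$ and every bounded function $g$ of an angle and a ray,

$$\mathbb E\sum_{n\ \rm bright}g(\theta_n,\psi_n)=\int_0^{2\pi}\frac{d\theta}{2\pi}\;\mathbb E\big[\|\xi\|^2g(\theta,\xi)\big].\tag{9}$$

Gaussian rays weighted by $\|\xi\|^2$ are known in other contexts as Scrooge or GAP ensembles [18].

To derive (9), set $u'=\psi$ and $u=zU_0\psi$ in (5). For each $c\in E$ there is a unique solution, $\psi=Gc$ and $b=Sc$. Thus the bright eigenstates are the vectors $Gc$ for which

$$wS(\theta)c=c.$$

Let $(\psi',c',b')$ be a solution of the same junction equations at $z'$. Because (5) preserves inner products,

$$S^\dagger b'-c'=(\bar zz'-1)\,G^\dagger\psi'.\tag{10}$$

Taking $z'=z$ shows that $S$ is unitary, and letting $z'\to z$ gives $S^\dagger\partial_\theta S=iG^\dagger G$. Choose analytic eigenphases $\alpha_j(\theta)$ and unit eigenvectors $c_j(\theta)$ of $wS(\theta)$. First-order perturbation theory gives

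$$\alpha_j'=\|Gc_j\|^2>0.$$

Now replace $w$ by $e^{-i\alpha}w$ with $\alpha$ uniform, which preserves its law. Eigenstates then occur where $\alpha_j(\theta)=\alpha$ modulo $2\pi$. Changing variable from $\alpha$ to $\theta$, the left side of (9) becomes

$$\int\frac{d\theta}{2\pi}\;\mathbb E\sum_{j=1}^r\|Gc_j\|^2\,g(\theta,Gc_j).\tag{11}$$

Let $B=S^{1/2}$ and $X=z^{1/2}GB^{-1}$. For $\beta=1$ both $S$ and $B$ are symmetric. In either class, therefore, $W=BwB$ belongs to the circular ensemble at each fixed $\theta$. Its eigenvectors $o=Bc_j$ are uniformly distributed on the real or complex unit sphere, and (11) equals

$$r\int\frac{d\theta}{2\pi}\;\mathbb E\big[\|Xo\|^2g(\theta,Xo)\big].$$

Write $o=\eta/\|\eta\|$ with $\eta$ a standard Gaussian in $E$. The length of $\eta$ is independent of $o$, and $\mathbb E\|\eta\|^2=r$. This gives (9) with $\xi=X\eta$, whose covariance is $XX^\dagger=\mathcal C$.

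For $\beta=1$ we must also check that $\xi$ is $\Theta$-real. Denote $\Theta_1$ by a bar. If $o$ is real and $c=B^{-1}o$, then $b=\bar c$. The junction is a real involution, so it maps $(\bar\psi,c)$ to $(\bar u,b)$, and moreover $\bar\psi=zU_0\bar u$. Uniqueness gives $\psi=\bar u=\bar z\,\Theta\psi$. Hence $Xo=z^{1/2}\psi$ is $\Theta$-real.

### B. Calculation of the covariance matrix

We next show that, with $\theta$ uniformly distributed,

$$\|\xi\|^2/N\to1,\qquad\langle\tilde\phi_k,\mathcal C(\theta)\tilde\phi_l\rangle\to C_{kl}(\theta)\qquad\text{in probability.}\tag{12}$$

The resolvent $R$ may be very large in norm, but its matrix elements obey Kolmogorov's inequality,

$$\int|\langle v,Ru\rangle|^{1/2}\,d\theta\lesssim(\|v\|\,\|u\|)^{1/2},\tag{13}$$

with an absolute constant, for any contraction $A$. To see this, note that $f(z)=\langle u,Ru\rangle$ has positive real part in the unit disc, so $|f|^{1/2}\le\sqrt2\,\mathrm{Re}\,f^{1/2}$. The mean value property and polarisation then give (13).

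Appendix A establishes two facts about the deterministic operator $A$. The first is that there is a time $t_2=o(\ln N)$ for which

$$N^{-1}\|A^{t_2}\|_{\rm HS}^2\to0,\qquad\sum_{t=1}^{t_2}|N^{-1}\mathrm{Tr}A^t|^2\to0.\tag{14}$$

The second concerns profiles $\phi,\phi'\in C_c^\infty$. For every small $\ell>0$ there are vectors $u_t$, finitely many of them nonzero, with $u_0=\tilde\phi+o(1)$, and a vector $v=\tilde\phi'+o(1)$, such that

$$\sum_{t\ge0}\|Au_t-u_{t+1}\|^{1/2}\lesssim\ell^{1/2}+o(1),\qquad\sum_{t\ge0}\big|\langle v,u_t\rangle-\langle\phi',U_{\rm lin}^t\phi\rangle\big|\to0.\tag{15}$$

At each $\theta$, the variable $\|\xi\|^2/N$ has the same law as $\langle e,\mathcal Ce\rangle$, where $e$ is Gaussian with covariance $1/N$. By (8),

$$\langle e,\mathcal Ce\rangle=\|e\|^2+2\,\mathrm{Re}\sum_{t=1}^{t_2-1}z^t\langle e,A^te\rangle+2\,\mathrm{Re}\,z^{t_2}\langle e,RA^{t_2}e\rangle .$$

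The first term tends to one. The sum tends to zero in mean square, by Parseval's identity and (14), since $\mathbb E|\langle e,A^te\rangle|^2\le|N^{-1}\mathrm{Tr}A^t|^2+2/N$. The last term tends to zero by (13) and (14). This proves the first limit in (12).

For the second we use the identity

$$Ru_0=\sum_tz^tu_t+\sum_tz^{t+1}R\,(Au_t-u_{t+1}).$$

Together with (13) and (15), it gives

$$\limsup_{N\to\infty}\int\Big|\langle\tilde\phi',R\tilde\phi\rangle-\sum_{t\ge0}z^t\langle\phi',U_{\rm lin}^t\phi\rangle\Big|^{1/2}d\theta\lesssim\ell^{1/2}.$$

Now let $\ell\to0$. The bounds (2) and (13) extend the conclusion to Schwartz profiles, and (8) completes the proof of (12).

### C. The Gaussian law

In (9) the amplitudes are $x_k=\sqrt N\langle\tilde\phi_k,\xi\rangle/\|\xi\|$. The weight $\|\xi\|^2/N$ is nonnegative, has mean at most one, and tends to one in probability. It therefore tends to one in $L^1$. In particular the dark states are a vanishing fraction of the spectrum.

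The variables $\langle\tilde\phi_k,\xi\rangle$ are exactly Gaussian, and by (12) their covariance tends to $C(\theta)$. This proves (7) on average over the kick.

It remains to show that the left side of (7) does not fluctuate between realisations. The reason is that the amplitudes of one eigenstate can be redrawn by a very small change of $U$, which leaves almost all the other eigenstates nearly intact. Appendix B proves this and so completes the proof of the theorem.

### D. Failure at the threshold

Let $F$ be a linear cat map with $d=1$ and $\zeta_0=0$. There is a sequence of dimensions for which $U_0^\tau$ is a scalar, with $\tau=2\rho^{-1}\ln N+O(1)$ [16]. Along this sequence suppose that $\gamma(0)=0$ and $\epsilon\ln N\to\epsilon_0\in(0,\infty)$.

Appendix C shows that the ensemble-averaged law of $(\theta_n,\mathbf x_n)$ then converges to that of $(\theta,\sqrt\sigma\,\mathbf x)$. Here $(\theta,\mathbf x)$ is distributed as in (7), and $\sigma$ is the independent random factor

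$$\sigma=\frac{1-\nu^2}{1-2\nu\cos\alpha+\nu^2},\qquad\nu=\frac1{1+2\cosh(2\epsilon_0\bar\gamma/\rho)},\tag{16}$$

with $\alpha$ uniform on the circle.

Since $\mathbb E\sigma=1$, the covariance is still $C(\theta)$. However, the fourth moments of the limit law are multiplied by

$$\mathbb E\sigma^2=\frac{1+\nu^2}{1-\nu^2}>1,$$

a factor which approaches $5/4$ for small $\epsilon_0$. The Gaussian hypothesis thus fails for every finite $\epsilon_0>0$. The example also shows that the correct covariance does not imply the Gaussian form suggested by maximum entropy.

## IV. Tunnelling statistics with scarring

Let $y_n^{(m)}=\sum_{k\le m}T_k|x_k|^2$. The $\psi_n$ are orthonormal, so $N^{-1}\sum_n|y_n-y_n^{(m)}|$ is bounded by the trace norm in (3). In the limiting Gaussian law the sum over $k$ converges in mean, because (2) bounds $C_{kk}$ by a power of the oscillator quantum numbers.

We may therefore apply (7) to $e^{iqy^{(m)}}$, perform the Gaussian integral, and let $m\to\infty$. Under the conditions of the theorem, for any interval $\mathcal I$ of eigenangles,

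$$\frac1{\#\{n:\theta_n\in\mathcal I\}}\sum_{\theta_n\in\mathcal I}e^{iqy_n}\longrightarrow\frac1{|\mathcal I|}\int_{\mathcal I}\det\Big[1-\frac{2iq}\beta TC(\theta)\Big]^{-\beta/2}d\theta\tag{17}$$

in probability. The determinant is the limit of its finite sections in the oscillator basis. This is the distribution proposed in [5], now obtained for a single realisation and any $d$. In the regime of Section III D, the limiting rates are instead multiplied by the independent factor $\sigma$.

Equation (9) also gives the distribution before any limit is taken. Choosing $g=|y_n-y|$, we find

$$\frac1N\,\mathbb E\sum_{n\ \rm bright}|y_n-y|=\int\frac{d\theta}{2\pi}\;\mathbb E\,\big|\langle\xi,(T-y/N)\xi\rangle\big|.$$

We insert $|Y|=(2/\pi)\int_0^\infty(1-\cos qY)\,q^{-2}dq$ and differentiate twice in $y$, in the sense of distributions. The bright states then contribute the mean density

$$p_N(y)=\frac1\pi\frac{\partial^2}{\partial y^2}\int_0^{2\pi}\frac{d\theta}{2\pi}\int_0^\infty\frac{dq}{q^2}\left\{1-\mathrm{Re}\,\det\Big[1-\frac{2iq}\beta\Big(T-\frac yN\Big)\mathcal C(\theta)\Big]^{-\beta/2}\right\}.\tag{18}$$

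Dark states, if there are any, add fixed point masses. No semiclassical approximation has been used in (18), so it includes all the nonlinear recurrences of $U_0$. It may be useful when the linearisable region is not large compared with $\hbar$, which was identified in [3] as a cause of quantitative failure of scar theory.

## V. Conclusion

We have shown that the Gaussian description of scarred wavefunctions and tunnelling rates holds for Anosov maps with a weak random kick. At finite $N$ the eigenvectors are weighted Gaussians whose covariance is built from the mean propagator. If the kick damps the mean wave within a time much shorter than $\ln N$, the weight becomes constant and only the linearised recurrences survive. If the damping time is comparable to $\ln N$, revivals can change the shape of the distribution while leaving its covariance intact.

It remains open whether weaker kicks suffice for maps without such revivals, and whether the hypothesis holds for a generic deterministic map.

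## Appendix A: Propagating the mean wave

We use the standard semiclassical calculus [19]. For some $k=k(d)$, the relations

$$\mathrm{Op}(a)\mathrm{Op}(a')\approx\mathrm{Op}(aa'),\qquad U_0^{-1}\mathrm{Op}(a)U_0\approx\mathrm{Op}(a\circ F),\qquad N^{-1}\mathrm{Tr}\,\mathrm{Op}(a)\approx\int a$$

hold with errors $O(\hbar)$ times the $C^k$ norms of the symbols. These norms grow as $e^{O(t)}$ under iteration, which costs only a factor $\hbar^{-o(1)}$ when $t=o(\ln N)$.

Choose $t_2=o(\ln N)$ with $\epsilon t_2\to\infty$. Let $D_{\rm cl}=(1-\epsilon\gamma)/(1+\epsilon\gamma)$, so that $D=\mathrm{Op}(D_{\rm cl})+O(\hbar^{1/5})$. For $t\le t_2$,

$$A^t=U_0^t\,\mathrm{Op}(a_t)+O(\hbar^{1/6}),\qquad a_t=\prod_{j=1}^tD_{\rm cl}\circ F^j\le\exp\Big(-2\epsilon\sum_{j=1}^t\gamma\circ F^j\Big).\tag{A1}$$

**Proof of (14).** By ergodicity $a_{t_2}\to0$ almost everywhere, which gives the first limit.

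For the second, let $f_j$ run over the sines and cosines of the angular coordinates on the torus. Put $\Delta_j=f_j\circ F^t-f_j$ and $\Delta=\sum_j\Delta_j^2$. Cyclicity of the trace gives

$$N^{-1}\mathrm{Tr}\,U_0^t\,\mathrm{Op}(a\Delta_j)=O(\hbar^{1-o(1)}\|a\|_{C^k}).$$

Take $a=a_t\Delta_j/(\Delta+\delta^2)$, with $\delta$ a sufficiently small power of $\hbar$, and sum over $j$. Up to a positive power of $\hbar$, we may then replace $a_t$ in $N^{-1}\mathrm{Tr}A^t$ by $a_t\delta^2/(\Delta+\delta^2)$. By the Cauchy–Schwarz inequality, and to the same accuracy,

$$|N^{-1}\mathrm{Tr}A^t|^2\lesssim\delta^2+\mathrm{vol}\{\Delta<\delta\}.$$

By the Anosov closing lemma [17], a point with $\Delta<\delta$ lies within $O(\delta^{1/2})$ of one of the $e^{O(t)}$ fixed points of $F^t$. Each term of the sum in (14) is therefore bounded by a fixed positive power of $\hbar$, and the sum tends to zero.

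**Propagation near the fixed point.** The unstable manifold is Lagrangian, so we can choose canonical coordinates, tangent to the original ones, in which it is $p=0$. By Sternberg's theorem [20], a further point transformation puts the restriction of $F$ in the form

$$f(q)=L\big(q+n(q)\big),$$

where $n$ is a polynomial map with $n(q)=O(|q|^2)$ and $n(Lq)=Ln(q)$. No such resonant monomial can contain a leading variable, so $\mathcal M$ is locally the leading eigenspace of $L$.

Let $J$ be a microlocally unitary quantisation of this chart [19], and put

$$\Phi_t(q)=\hbar^{-d/4}(U_{\rm lin}^t\phi)(q/\sqrt\hbar),\qquad\ell_t=\sqrt\hbar\,e^{\rho t}.$$

The phase of $J$ is chosen so that $J\Phi_0=\tilde\phi+o(1)$. Let $t_1\sim|\ln\hbar|/2\rho$ be the last time at which $\ell_t\le\ell$. We claim that

$$\|U_0J\Phi_t-J\Phi_{t+1}\|\lesssim\ell_t\qquad(t<t_1).\tag{A2}$$

Locally $J^{-1}U_0J=\mathcal L\mathcal G$, where $\mathcal L$ is the unitary change of variable by $f$. The operator $\mathcal G$ quantises a map which fixes $p=0$ pointwise and is tangent to the identity at the origin. Its kernel is therefore

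$$(2\pi\hbar)^{-d}\int\omega(q,p)\exp\frac i\hbar\Big[(q-q')\cdot p+\sum_{ij}p_ip_j\varphi_{ij}(q,p)\Big]dp,$$

with $\varphi_{ij}(0)=0$ and $\omega(0)=1+O(\hbar)$. We may take $\omega$ and $\varphi_{ij}$ bounded with all their derivatives.

Substitute $q=\sqrt\hbar L^ty$ and $p=\sqrt\hbar(L^T)^{-t}\eta$. In these variables $\Phi_t$ becomes $\phi$, and $\mathcal G\Phi_t$ becomes

$$(2\pi)^{-d/2}\int e^{iy\cdot\eta}\,m(y,\eta)\,\hat\phi(\eta)\,d\eta,$$

where $m=\omega\exp(i\sum p_ip_j\varphi_{ij}/\hbar)$. The function $m-1$ and each of its $\eta$-derivatives are bounded by $\ell_t(1+|y|)$ times a polynomial in $|\eta|$. Integration by parts in $\eta$ gives $\|\mathcal G\Phi_t-\Phi_t\|\lesssim\ell_t$.

Because $n$ commutes with $L$, the map $q+n(q)$ becomes $y+\hbar^{-1/2}n(\hbar^{1/2}y)$. On the support of $\phi$ this is within $O(\sqrt\hbar)$ of the identity in $C^1$. Thus $\|\mathcal L\Phi_t-\Phi_{t+1}\|\lesssim\sqrt\hbar$, and (A2) follows.

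**Proof of (15).** Since $\|\hat p\,\Phi_t\|\lesssim\sqrt\hbar$, for $t\le t_1$ we have

$$\mathrm{Op}(a)J\Phi_t=J\,[a(q,0)\Phi_t]+O(\sqrt\hbar\,\|a\|_{C^k}).\tag{A3}$$

On the leading eigenspace, the singular values of $\sqrt\hbar L^{t_1}$ are comparable to $\ell$. On the other eigenspaces they are $O(\hbar^{\alpha})$ for some $0<\alpha\le1/2$. Consequently

$$\|\mathrm{Op}(a)J\Phi_{t_1}\|\le O_\ell(1)\,\|a\|_{L^2(\mathcal M_{\rm loc})}+O(\hbar^\alpha\|a\|_{C^k}).\tag{A4}$$

Let $\lambda=D_{\rm cl}(\zeta_0)$, which tends to one under both (a) and (b). Define

$$u_t=\lambda^tJ\Phi_t\quad(t\le t_1),\qquad u_{t_1+j}=A^ju_{t_1}\quad(j<t_2),$$

and set $u_t=0$ afterwards. By (A2) and (A3), the defects $\|Au_t-u_{t+1}\|$ for $t<t_1$ are $O(\ell_t+\hbar^{1/5})$. Their square roots sum to $O(\ell^{1/2})+o(1)$.

The only other defect is $\|A^{t_2}u_{t_1}\|$. Under (b) it tends to zero because $\lambda^{t_1}\to0$. Under (a) it tends to zero by (A1) and (A4), because $a_{t_2}\to0$ almost everywhere on $\mathcal M$. This proves the first part of (15).

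For the second part take $v=J\Phi_0'$, the packet with profile $\phi'$. For $t\le t_1$ the overlap $\langle v,u_t\rangle$ is $\lambda^t\langle\phi',U_{\rm lin}^t\phi\rangle+O(\hbar)$, and (2) permits dominated convergence.

For later times, let $\chi$ be a cutoff about $\zeta_0$ whose radius is a sufficiently small power of $\hbar$. By (A3), $v=\mathrm{Op}(\chi)v$ up to a positive power of $\hbar$. For $j\le t_2$, the support of $\chi\circ F^j$ still lies within a positive power of $\hbar$ of $\zeta_0$. Applying (A4) to $a_j\cdot(\chi\circ F^j)$ bounds $\langle v,A^ju_{t_1}\rangle$ by a positive power of $\hbar$. These terms have vanishing sum, which proves (15).

## Appendix B: Removing the ensemble average

We write $O_P$ for bounds in probability.

**The law seen from one eigenstate.** Let $\mathbb P$ be the law obtained by drawing $w$ and then choosing one of the $N$ eigenstates uniformly. A bright state is described by $(\theta,W,o)$, where $W=B(\theta)wB(\theta)$ and $Wo=o$.

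Define a reference law $\mathbb Q$ as follows. The angle $\theta$ is uniform. Independently, $W$ is a circular-ensemble matrix divided by one of its eigenvalues, chosen uniformly, and $o=\eta/\|\eta\|$ is the corresponding eigenvector. We then set $w=B^{-1}WB^{-1}$.

The change of variable leading to (11) applies equally when $g$ depends on $w$. It shows that, on bright states, $d\mathbb P/d\mathbb Q=(r/N)\|Xo\|^2$. By (12), the total variation distance between $\mathbb P$ and $\mathbb Q$ tends to zero.

**A resolvent bound.** Call an eigenvalue $\lambda_n$ of an $N\times N$ unitary matrix *isolated* if it is simple and at least $4\delta/N$ from the others. Let $f(\lambda)=\sum_ja_j/(\lambda-\lambda_j)$ with $\sum|a_j|\lesssim1$. Let $M_n$ be the maximum of $|f|$ on the circle $|\lambda-\lambda_n|=\delta/N$.

The function $|f|^{1/2}$ is subharmonic away from the poles. For an isolated eigenvalue this gives

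$$M_n^{1/2}\lesssim\frac{N^2}{\delta^2}\int_{|\lambda-\lambda_n|<2\delta/N}|f|^{1/2}\,d^2\lambda .$$

These discs are disjoint and lie in an annulus of width $4\delta/N$. Applying (13) on each circle in the annulus, we obtain

$$\frac1N\#\{n\text{ isolated}:M_n>M\}\lesssim\frac1{\delta\sqrt M}.\tag{B1}$$

**Most eigenvalues of $U$ are isolated.** We work under $\mathbb Q$, where the eigenvalue at $\theta$ is almost surely simple. Let $K=(W^\dagger-1)^{-1}$ on $o^\perp$, with $Ko=0$. Let $\psi'$ be another unit eigenvector of $U$, with parameter $z'$, and put $\mu=\bar zz'-1$.

Since $c'=wb'$, equation (10) reads $(W^\dagger-1)Bc'=\mu z^{1/2}X^\dagger\psi'$. Thus $Gc'$ equals $\mu XKX^\dagger\psi'$ plus a multiple of $Xo$. The equation $\psi'=z'A\psi'+sc'$ also gives

$$\psi'=Gc'+\mu zRA\psi'.$$

Taking the inner product with $\psi'$, which is orthogonal to $Xo$, we find

$$|\mu|^{-1}\le\|XKX^\dagger\|+\|R\|.\tag{B2}$$

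We show that both terms are $O_P(N)$. First, $\mathrm{Tr}\,\mathcal C=O_P(N)$ by (9). In an orthonormal basis that makes $A$ upper triangular, (8) shows that $R$ and $\mathcal C$ agree above the diagonal. Hence

$$\|R\|\le\mathrm{Tr}\,\mathcal C+\max_j|1-zA_{jj}|^{-1}=O_P(N),$$

where the last step uses the uniformity of $\theta$.

Second, the two-point density of the circular ensembles is $O(r^2)$ [21], so the expected fraction of their eigenvalues that are not isolated is $O(\delta)$. Apply (B1), in dimension $r$, to $f(\lambda)=r^{-1}\sum_j\lambda_j/(\lambda-\lambda_j)$. The regular part of $f$ at the chosen eigenvalue has value $r^{-1}\mathrm{Tr}K$, and its derivative has modulus $r^{-1}\|K\|_{\rm HS}^2$. Cauchy's estimates therefore give

$$|\mathrm{Tr}K|^2+\|K\|_{\rm HS}^2=O_P(r^2).$$

The eigenvectors of $K$ are Haar distributed, independently of its eigenvalues. Averaging over them, each matrix element satisfies $\mathbb E|K_{ij}|^2\lesssim r^{-2}(|\mathrm{Tr}K|^2+\|K\|_{\rm HS}^2)$. Working in an eigenbasis of $X^\dagger X$, we conclude that $\|XKX^\dagger\|_{\rm HS}=O_P(\mathrm{Tr}\,\mathcal C)=O_P(N)$.

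By (B2) and the closeness of $\mathbb P$ to $\mathbb Q$, the expected fraction of non-isolated eigenvalues of $U$ vanishes as $N\to\infty$ and then $\delta\to0$.

**Stability.** Write $Z(U)$ for the left side of (7), with $g$ bounded and uniformly continuous. Let $U'$ be unitary, possibly dependent on $U$. Suppose that $U'-U$ has rank at most four and that its norm $\varepsilon'$ tends to zero in probability. We claim that

$$Z(U')-Z(U)\to0\quad\text{in probability}.\tag{B3}$$

Apply (B1), with $M=(\varepsilon')^{-1/3}$, to the matrix elements of $(\lambda-U)^{-1}$ among the $\tilde\phi_k$ and the nontrivial singular vectors of $U'-U$. For all but $o(N)$ of the isolated eigenvalues, these elements are at most $M$ on the surrounding circle.

On such a circle the finite-rank resolvent expansion converges along the whole segment from $U$ to $U'$, because $\varepsilon'M\to0$. So $U'$ has exactly one eigenvalue inside. The resolvent elements between the $\tilde\phi_k$ change by $O(\varepsilon'M^2)$. Integrating around the circle, $x_k\bar x_l$ changes by $O(\delta\varepsilon'M^2)=o(1)$. Letting $\delta\to0$ after $N\to\infty$ proves (B3).

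**Redrawing one state.** Under $\mathbb Q$, form $\eta'$ from $\eta$ by independently redrawing its projection on the span of the vectors $X^\dagger\tilde\phi_k$. Put $o'=\eta'/\|\eta'\|$, so that $\|o'-o\|=O_P(r^{-1/2})$.

Let $h$ be the rotation of the plane of $o$ and $o'$, in $SO(2)$ or $SU(2)$, which takes $o$ to $o'$. It satisfies $\|h-1\|=\|o'-o\|$. Put $W'=hWh^{-1}$ and $w'=B^{-1}W'B^{-1}$. By rotational invariance, $(\theta,W',\eta')$ again has law $\mathbb Q$.

From (6),

$$V'-V=s(1+w'D)^{-1}(w'-w)(1+Dw)^{-1}s.$$

This has rank at most four. Since $1-\|D|_E\|\ge\epsilon\hbar^{1/5}$, its norm is $O_P(r^{-1/2}\epsilon^{-2}\hbar^{-2/5})$, which tends to zero. So (B3) applies.

Suppose first that $\int g(\theta,\mathbf x)P(d\mathbf x;\theta)=0$ for every $\theta$. Let $\mathbf x'$ have components $\langle\tilde\phi_k,X\eta'\rangle$. Using (12), the equality in law just noted, and (B3),

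$$\begin{aligned}\mathbb E\,Z(U)^2&=\mathbb E_{\mathbb P}\big[g(\theta,\mathbf x)Z(U)\big]\\&=\mathbb E_{\mathbb Q}\big[g(\theta,\mathbf x')Z(U')\big]+o(1)\\&=\mathbb E_{\mathbb Q}\big[g(\theta,\mathbf x')Z(U)\big]+o(1).\end{aligned}$$

Given $\theta$, the vector $\mathbf x'$ depends only on the redrawn variables and is independent of $U$. It is Gaussian with covariance tending to $C(\theta)$. The last expectation therefore tends to zero.

A general $g$ differs from such a function by a continuous function of $\theta$, so it remains to count eigenangles. The number of bright ones in an interval $\mathcal I$ is the increase across $\mathcal I$ of $\sum_j\lfloor\alpha_j/2\pi\rfloor$. The increase of $\sum_j\alpha_j$ is $\int_{\mathcal I}\mathrm{Tr}\,\mathcal C\,d\theta=N|\mathcal I|+o(N)$. At each endpoint the $\alpha_j$ are circular-ensemble eigenphases, so the fractional parts of $\alpha_j/2\pi$ sum to $r/2+o_P(r)$. The count is thus $N|\mathcal I|/2\pi+o_P(N)$, which completes the proof of (7).

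## Appendix C: Maps with short quantum periods

Write $U_0^\tau=e^{i\vartheta}$. We calculate $\langle v,\mathcal Cv\rangle$ both for $v=\tilde\phi$, with $\phi$ normalised, and for the Gaussian vector $v=e$ of Section III B. Limits involving $e$ are in probability. The wavepacket estimates follow those given for coherent states in [15,16].

**Recurrences.** For $t\ge0$, the overlap $\langle\tilde\phi,U_0^t\tilde\phi\rangle$ is a sum of planar overlaps over lattice translations $n$. After the lattice is relabelled by $F^{\lfloor t/2\rfloor}$, the terms are bounded by a constant times

$$e^{-\rho t/2}\big(1+e^{-\rho t/2}|n|/\sqrt\hbar\big)^{-3}.$$

Those with $n\ne0$ sum to $O(\hbar e^{\rho t/2})$.

Conjugation by $U_0^t$ permutes the translation operators up to phases. Taking its trace gives $|\mathrm{Tr}\,U_0^t|^2\le|\det(F^t-1)|\lesssim N$ for $0<|t|\le\tau/2$. In both cases, therefore,

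$$\sum_{|t|\le\tau/2}\big|\langle v,U_0^tv\rangle-a(t)\big|\to0,\tag{C1}$$

where $a(t)=\langle\phi,U_{\rm lin}^t\phi\rangle$ for the wavepacket and $a(t)=\delta_{t0}$ for $e$.

**Damping.** The Fourier coefficient of index $n\neq0$ of the Wigner function of $U_0^t\tilde\phi$ is the overlap of $\tilde\phi$ with its translate by $F^{-t}n/N$. It tends to one when $e^{\rho|t|}\ll N^{1/2}$, and to zero when $N^{1/2}\ll e^{\rho|t|}\ll N$. Apart from $o(\tau)$ times in a period, the packet is thus equidistributed for $\tau/4<t<3\tau/4$ and concentrated at the origin otherwise. Put $m_t=\bar\gamma$ in the first range and $m_t=0$ in the second. For $v=e$, put $m_t=\bar\gamma$ at all times.

Let $D_t=U_0^{-t}DU_0^t$, so that $U_0^{-t}A^t=D_t\cdots D_1$. For a fixed integer $j$, let $\gamma_j=j^{-1}\sum_{i=1}^j\gamma\circ F^i$. The block $D_{t+j}\cdots D_{t+1}$ acts on $v$ as the scalar $e^{-2\epsilon jm_t}$, with an error at most

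$$2\epsilon j\,\big\|(\mathrm{Op}(\gamma_j)-m_t)U_0^tv\big\|+o(\epsilon).$$

The blocks are contractions, so the errors add. Over a period their sum is $O(\|\gamma_j-\bar\gamma\|_{L^2})+o(1)$, which ergodicity makes arbitrarily small. With $\kappa_t=\exp(-2\epsilon\sum_{i<t}m_i)$ and $f_t=U_0^{-t}A^tv-\kappa_tv$, we have

$$\max_{t\le\tau}\|f_t\|\to0,\qquad\|f_{t+1}-f_t\|\lesssim1/\tau.\tag{C2}$$

The factor $\kappa_\tau$ tends to $\kappa=e^{-2\epsilon_0\bar\gamma/\rho}$ for the wavepacket, and to $\kappa^2$ for $e$.

**The resolvent.** By (C1), the Gram matrix of the vectors $U_0^{-t}v$, $0\le t<\tau$, has bounded norm. Divide the period into $j$ equal blocks, and in each write $f_t$ as its initial value plus increments. Then (C2) and Minkowski's inequality give

$$\sum_{t<\tau}|\langle U_0^{-t}v,f_t\rangle|^2\lesssim j\,\big(o(1)+1/j\big)^2 .$$

Since $j$ is arbitrary, this sum tends to zero.

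Now use $Rv=\sum_{t<\tau}z^tA^tv+z^\tau RA^\tau v$. Put $\alpha=\tau\theta+\vartheta$, and let $a_+$ and $a_-$ be the sums of $z^ta(t)$ over $t\ge0$ and $t<0$. Parseval's identity, (13), (C1) and (C2) give

$$(1-\kappa_\tau e^{i\alpha})\langle v,Rv\rangle=a_++\kappa_\tau e^{i\alpha}a_-+o_P(1).$$

Let $\Pi_\kappa(\alpha)=(1-\kappa^2)/|1-\kappa e^{i\alpha}|^2$. Using $a_-=\bar a_+-1$ in (8) and polarising, we obtain

$$\langle\tilde\phi_k,\mathcal C\tilde\phi_l\rangle=C_{kl}(\theta)\,\Pi_\kappa(\alpha)+o_P(1),\qquad\|\xi\|^2/N=\Pi_{\kappa^2}(\alpha)+o_P(1).$$

The second relation also holds in $L^1$, by the argument of Section III C. The angles $\alpha$ and $\theta$ become independent as $\tau\to\infty$. Equation (9) then gives a Gaussian with covariance $\sigma C(\theta)$, where $\sigma=\Pi_\kappa/\Pi_{\kappa^2}$ and $\alpha$ has density $\Pi_{\kappa^2}/2\pi$.

Finally, apply the automorphism of the disc that sends $\kappa^2$ to zero. It makes the angle uniform and sends $\kappa$ to $\nu=\kappa/(1+\kappa+\kappa^2)$. In the new angle $\sigma=\Pi_\nu$, which is (16).

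## References

1. S. C. Creagh and N. D. Whelan, Ann. Phys. **272**, 196 (1999).
2. S. C. Creagh and N. D. Whelan, Phys. Rev. Lett. **84**, 4084 (2000).
3. W. E. Bies, L. Kaplan and E. J. Heller, Phys. Rev. E **64**, 016204 (2001).
4. E. J. Heller, Phys. Rev. Lett. **53**, 1515 (1984); L. Kaplan, Phys. Rev. Lett. **80**, 2582 (1998); L. Kaplan and E. J. Heller, Ann. Phys. **264**, 171 (1998).
5. S. C. Creagh, S.-Y. Lee and N. D. Whelan, *Scarring and the statistics of tunnelling*, arXiv:nlin/0107006.
6. S.-Y. Lee and S. C. Creagh, *Wavefunction statistics using scar states*, arXiv:nlin/0304018.
7. A. M. Smith and L. Kaplan, Phys. Rev. E **80**, 035205 (2009).
8. L. Benigni, *Eigenvectors distribution and quantum unique ergodicity for deformed Wigner matrices*, arXiv:1711.07103.
9. M. Ingremeau and M. Vogel, *Emergence of Gaussian fields in noisy quantum chaotic dynamics*, preprint (2023).
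10. J. Moy, *Smooth spectral statistics of random perturbations of Schrödinger operators near Anosov energy levels*, arXiv:2610.09869.
11. P. A. Mello, P. Pereyra and T. H. Seligman, Ann. Phys. **161**, 254 (1985); P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).
12. E. Doron and U. Smilansky, Nonlinearity **5**, 1055 (1992).
13. B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).
14. C. Stein, *Approximate Computation of Expectations* (IMS, 1986).
15. F. Bonechi and S. De Bièvre, Commun. Math. Phys. **211**, 659 (2000).
16. F. Faure, S. Nonnenmacher and S. De Bièvre, Commun. Math. Phys. **239**, 449 (2003).
17. A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge, 1995); M. Brin and G. Stuck, *Introduction to Dynamical Systems* (Cambridge, 2002), Ch. 6.
18. R. Jozsa, D. Robb and W. K. Wootters, Phys. Rev. A **49**, 668 (1994); S. Goldstein, J. L. Lebowitz, R. Tumulka and N. Zanghì, J. Stat. Phys. **125**, 1193 (2006).
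19. A. Bouzouina and S. De Bièvre, Commun. Math. Phys. **178**, 83 (1996); M. Zworski, *Semiclassical Analysis* (AMS, 2012).
20. S. Sternberg, Amer. J. Math. **79**, 809 (1957).
21. M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).
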